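# A short proof of the ergodic theorems for semisimple groups and their lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gorodnik–Nevo maximal, mean and pointwise ergodic theorems for semisimple groups over local fields and for their lattices. The main point is an identity coming from the Weyl group. It writes a smoothed translation operator, up to a small error, as a product of conjugates of fixed averaging operators. These conjugates are controlled by Wiener's maximal inequality on root groups. The argument is the same in every rank and over every local field. It also removes the radiality and boundary-regularity hypotheses from the pointwise theorem.

## 1. Introduction

### 1.1. The theorem

Call a group *simple* if it is one of the following:

- a noncompact connected simple Lie group with finite centre;
- the group of $F$-points of a simply connected, isotropic, almost $F$-simple algebraic group, where $F$ is a non-Archimedean local field of any characteristic.

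Let $G=H_1\times\dots\times H_N$ be a product of simple groups, with Haar measure $m$. The lattice theorems of Gorodnik and Nevo [GN] concern connected semisimple Lie groups with finite centre and no compact factors, and the subgroups $G^+$ of $S$-algebraic groups. These are quotients of such products by finite central subgroups [Ma, Ch. I, §§1.5, 2.3]. They are covered by pulling back the lattice and the averaging sets.

Let $\ell_i(g)$ be the word length of the $i$-th component of $g$, with respect to a compact symmetric generating neighbourhood in $H_i$. Let $d$ be the real dimension of the Archimedean part of $G$. Let $\mathcal O_\varepsilon$ be the product of the Riemannian $\varepsilon$-ball in that part with a fixed compact open subgroup $K_0$ of the other part.

Let $G_t$ ($t>0$ or $t\in\mathbb N$) be bounded Borel sets of positive measure, and let $\beta_t$ be the uniform probability measure on $G_t$. The following conditions are required only for large $t$.

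- The family is *coarsely admissible* if it is increasing, $m(G_{t+1})\le Cm(G_t)$, and for each bounded $B$ there is $c$ with $BG_tB\subset G_{t+c}$.

- It is *Hölder admissible* with exponent $\sigma\in(0,1]$ if in addition, for all small $\varepsilon$,
$$\mathcal O_\varepsilon G_t\mathcal O_\varepsilon\subset G_{t+c\varepsilon^\sigma},\qquad m(G_{t+\varepsilon})\le(1+c\varepsilon^\sigma)\,m(G_t).$$
*Admissible* means $\sigma=1$. When $d=0$, coarsely admissible sequences with $K_0G_tK_0=G_t$ also count as admissible.

- It is *well rounded* if for each $\varepsilon>0$ there are an identity neighbourhood $O$ and bounded Borel sets $B_t^\pm$ with $m(B_t^+)\le(1+\varepsilon)m(B_t^-)$ and
$$OB_t^-O\subset G_t,\qquad OG_tO\subset B_t^+. \tag{1}$$

- It is *balanced* if $\beta_t\{\ell_i\le R\}\to0$ for all $i$ and $R$. It is *well balanced* if $\beta_t\{\ell_i\le ct\}\le Ce^{-ct}$ for some $c>0$ and all $i$. These are the conditions of [GN, §3.5], imposed on every nonempty proper set of factors.

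Hölder admissible families are well rounded. Indeed, (1) holds with
$$O=\mathcal O_\varepsilon,\qquad B_t^\pm=G_{t\pm c\varepsilon^\sigma},\qquad m(B_t^+)\le(1+C\varepsilon^{\sigma^2})\,m(B_t^-). \tag{2}$$
For admissible sequences take $B_t^\pm=G_t$.

In a coarsely admissible family, $G_t$ contains a word ball of radius proportional to $t$. Since $G$ is nonamenable, $m(G_t)$ then grows at least exponentially.

Let $L$ be either $G$, with $m_L=m$, or a lattice $\Gamma\subset G$, with $m_L$ counting measure. In the second case normalize $m$ so that $G/\Gamma$ has volume one. Let $L$ act ergodically on a standard probability space $(X,\mu)$, preserving $\mu$. Put
$$Ef=\int_X f\,d\mu,\qquad S_tf(x)=\int_{L\cap G_t}f(g^{-1}x)\,dm_L(g),\qquad \lambda_t=\frac{S_t}{m_L(L\cap G_t)}.$$

Let $Y=(G\times X)/L$ be the induced ergodic $G$-space, so that $Y=X$ if $L=G$. It is *irreducible* if every $H_i$ acts ergodically. It has a *spectral gap* if $L^2_0(Y)$ has no almost $G$-invariant vectors, and a *strong spectral gap* if the same holds for every $H_i$.

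**Theorem 1.** *Let $1<p<\infty$ and $f\in L^p(X)$, and let $t_0$ be sufficiently large. All constants below are independent of $f$.*

**(a)** *If $G_t$ is coarsely admissible, then $\|\sup_{t\ge t_0}|\lambda_tf|\|_p\le C\|f\|_p$.*

**(b)** *Suppose that either*

- *$Y$ is irreducible, $G_t$ is well rounded, and $m(G_t)\to\infty$; or*
- *$G_t$ is Hölder admissible and balanced.*

*Then $m_L(L\cap G_t)\sim m(G_t)$, and*
$$\lim_{s\to\infty}\Big\|\sup_{t\ge s}|\lambda_tf-Ef|\Big\|_p=0.$$
*In particular $\lambda_tf\to Ef$ almost everywhere and in $L^p$. Norm convergence also holds for $p=1$.*

**(c)** *Let $G_t$ be Hölder admissible with exponent $\sigma$. Suppose that $Y$ has a strong spectral gap, or that it has a spectral gap and $G_t$ is well balanced. Then*
$$\theta:=\liminf_{t\to\infty}\,-\tfrac1t\log\|\beta_t\|_{L^2_0(Y)}>0.$$
*Let*
$$0<\delta<\frac{\sigma^2\theta}{\sigma^2+d},\qquad \delta_p=2\delta\min\Big(\frac1p,1-\frac1p\Big),\qquad 0<\zeta<\frac{\sigma p}{1+\sigma p}\,\delta_p .$$
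*Then for $t\ge t_0$,*
$$\frac{m_L(L\cap G_t)}{m(G_t)}=1+O(e^{-\delta t}),\qquad \|\lambda_tf-Ef\|_p\le Ce^{-\delta_pt}\|f\|_p,$$
*and*
$$\Big\|\sup_{t\ge t_0}e^{\zeta t}|\lambda_tf-Ef|\Big\|_p\le C\|f\|_p .$$

For $L=\Gamma$ this contains the main results of [GN], the ergodic theorems for lattice actions (Theorems 1.7, 1.10, 4.7 and 4.8 there). The versions with an $L^r$ norm on the left, $r\le p$, follow because $\mu$ is a probability measure.

Taking $X$ to be a point gives their counting theorem (Theorem 1.5), with the same exponent $\theta/(d+1)$. Here one uses, as they do, that $G/\Gamma$ always has a spectral gap in the Lie case [Be].

For $L=G$ we obtain their Theorems 1.2, 1.4, 4.2 and 4.3, apart from two side cases treated in §5. Numbering and comparisons refer to the arXiv version of [GN].

### 1.2. Previous proofs

The only proof I know in this generality is that of [GN]. It has four main parts.

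1. The maximal inequality is deduced from Nevo's theorem on ample sets [N2]. That theorem uses property (T) in higher rank and the radial maximal theorems in rank one (see [NS]).
2. Pointwise convergence without a spectral gap uses direct integrals, estimates for matrix coefficients, differentiation of $\beta_t$ in $t$, and a Sobolev argument. It needs $G_t$ to be admissible and left-radial. For reducible actions it needs $G_t$ to be "standard radial", well balanced and "boundary-regular".
3. Exponential pointwise convergence uses analytic interpolation, following [MNS, N1]. It gives a maximal inequality from $L^p$ to $L^r$ with $r<p$.
4. The passage to lattices uses an invariance principle and five separate reduction arguments.

The counting argument was streamlined in [GN2], and the quantitative theory is surveyed in [GN3].

For simple Lie groups of real rank one, Bowen and Nevo [BN] found a proof without spectral theory for balls, shells and bi-sectors. They compare these averages with horocycle averages, using hyperbolic geometry. Their theorem also covers $L\log L$, which is not considered here. The idea of reducing to unipotent averages is theirs.

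### 1.3. What is new

Parts (a) and (b) follow from one statement, an almost everywhere form of the Howe–Moore theorem.

We identify a measure $\nu$ on a group with the operator $\nu f(x)=\int f(g^{-1}x)\,d\nu(g)$, and a group element with its Dirac mass. Juxtaposition denotes convolution, or equivalently composition of operators. A *bump* is a continuous, compactly supported probability density.

**Theorem 2.** *Let a simple group $H$ act on a standard probability space, preserving the measure. Let $E_H$ be the conditional expectation onto the invariant functions. Let $\phi,\psi$ be bumps on $H$, and let $f\in L^p$ with $1<p<\infty$.*

1. $\|\sup_{g\in H}|\phi g\psi f|\|_p\le C\|f\|_p$.
2. *If $E_Hf=0$, then $\|\sup_{g\notin Q}|\phi g\psi f|\|_p\to0$ as the compact set $Q$ exhausts $H$.*

Related statements in real rank one appear in [BN, N3]. The new step is identity (3) below, which proves both assertions at once, with no distinction of rank and no spectral estimates. It replaces items 1 and 2 above, including the maximal theorems quoted there. Monotonicity replaces the analytic interpolation in item 3. A single two-sided operator inequality replaces item 4.

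The conclusions are also stronger. Part (b) needs no radiality or boundary regularity, and it needs only "balanced" where [GN] needs "well balanced". The exponential maximal inequality in (c) holds from $L^p$ to $L^p$.

### 1.4. What is quoted

No result of [GN] is used, and no maximal or pointwise ergodic theorem is assumed. Besides textbook analysis and the structure theory listed in §2, the proof of Theorem 1 quotes two classical facts. Both concern a unitary representation $\pi$ of a simple group $H$, and both are also inputs to [GN].

**(M) Moore's ergodicity theorem** [HM]. A vector fixed by a closed noncompact subgroup of $H$ is fixed by $H$.

**(D) Decay of matrix coefficients** ([Co, HM, BW, CHH, KS]; see [BEG, §1] for this formulation). If $\pi$ has no almost invariant vectors, there are $C,\tau>0$ such that
$$|\langle\pi(g)v,w\rangle|\le Ce^{-\tau\ell(g)}\,\mathcal S(v)\,\mathcal S(w),$$
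where $\ell$ is word length. In the Lie case, $v,w$ are smooth and $\mathcal S$ is a Sobolev norm of some fixed order $k$. In the non-Archimedean case, $\mathcal S$ is the Hilbert norm and $v,w$ are fixed by a given compact open subgroup, on which $C$ depends.

Fact (D) is used only to show that $\theta>0$ in part (c).

Suprema cause no measurability problem. For almost every $x$, the function $g\mapsto f(g^{-1}x)$ is locally in $L^p$. By separability, a supremum over bounded, compactly supported densities therefore equals the supremum over a fixed countable subfamily. We often use that $\sup_j|Tf_j|\le T\sup_j|f_j|$ for a positive operator $T$.

## 2. Proof of Theorem 2

### 2.1. Structure theory

Fix a maximal split torus of $H$ (the group $\exp\mathfrak a$ in the Lie case). Let $Z$ be its centralizer and $W$ its Weyl group. Let $\alpha$ range over the indivisible relative roots, and let $U_\alpha$ be the root group, with Lie algebra $\mathfrak h_\alpha+\mathfrak h_{2\alpha}$.

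The torus contains a cocompact $W$-invariant subgroup $A\cong\mathbb Z^{\operatorname{rank}H}$. In the Lie case, take the exponential of the coroot lattice. Otherwise take the values of all cocharacters at a uniformizer. The logarithm of the absolute value of a root, suitably normalized, is a homomorphism $\alpha:A\to\mathbb Z$. Put
$$A^+=\{a\in A:\alpha(a)\ge0\text{ for all }\alpha>0\}.$$

We use four standard facts ([Kn, Ch. VII], [Bo, §21], [Ma, Ch. I]).

- **(S1)** *Cartan decomposition.* $H=KA^+K$ for some compact set $K$.
- **(S2)** *Big cell.* For a suitable ordering of the roots, the product map $\prod_{\alpha<0}U_\alpha\times Z\times\prod_{\alpha>0}U_\alpha\to H$ is an analytic isomorphism onto a dense open set $\Omega$.
- **(S3)** If $\alpha(a)=0$, then $a$ centralizes $U_\alpha$. As $\alpha(a)\to+\infty$, we have $a^{-1}ua\to e$ uniformly for $u$ in compact subsets of $U_\alpha$.
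- **(S4)** The only element of $A$ fixed by $W$ is $e$.

### 2.2. Conjugates of a bump

**Lemma 3.** *Let $\eta$ be a bump on $H$. The operator $M_\eta f=\sup_{a\in A}|a\eta a^{-1}f|$ is bounded on $L^p$. If $E_Hf=0$, then*
$$\Big\|\sup_{a\in A\setminus Q}|a\eta a^{-1}f|\Big\|_p\to0$$
*as the finite set $Q$ exhausts $A$.*

*Proof.* **One root group.** This step is the argument of Wiener and Calderón [Ca]. Choose $s\in A$ such that $\alpha(s)>0$ generates $\alpha(A)$. By (S3), every compact subset of $U_\alpha$ lies in a compact symmetric identity neighbourhood $V\subset U_\alpha$ with $s^{-1}Vs\subset V$. To get one, take the union of the conjugates $s^{-j}V's^j$, $j\ge0$, of a large compact symmetric neighbourhood $V'$.

The sets $V_j=s^jVs^{-j}$, $j\in\mathbb Z$, increase with $j$. The ratio of Haar measures $D=|V_j^3|/|V_j|$ does not depend on $j$. If $\nu$ is the uniform probability measure on $V$, then each $a\nu a^{-1}$ is the uniform probability measure $\nu_j$ on some $V_j$.

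If $uV_i$ meets $u'V_j$ and $i\le j$, then $uV_i\subset u'V_j^3$. By the Vitali covering argument, the maximal operator on $U_\alpha$ defined by the sets $uV_j$ is therefore of weak type $(1,1)$. Hence it is bounded on $L^p(U_\alpha)$.

Apply this bound to $u\mapsto f(u^{-1}x)1_{V_l^2}(u)$. Restrict the resulting maximal function to $V_l$ and integrate over $x$. This gives
$$|V_l|\,\Big\|\max_{|j|\le l}\nu_j|f|\Big\|_p^p\le C\,|V_l^2|\,\|f\|_p^p\le CD\,|V_l|\,\|f\|_p^p .$$
Letting $l\to\infty$ shows that $f\mapsto\sup_a a\nu a^{-1}|f|$ is bounded on $L^p$.

**A general bump.** Since $\Omega$ is open and dense, $\Omega\Omega=H$. By compactness, $\eta\le\chi\chi$ for some nonnegative $\chi\in C_c(\Omega)$.

In the coordinates (S2), Haar measure on $H$ has a continuous positive density with respect to the product of Haar measures. So $\chi$, and hence $\eta$, is at most a constant times a convolution of finitely many measures. Each of these is either a measure $\nu$ as above or a probability measure on $Z$.

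Conjugation by $a$ acts factor by factor, and it fixes the measures on $Z$. Thus $M_\eta$ is dominated by a composition of finitely many operators bounded on $L^p$.

**Convergence.** This step is Mautner's argument. Fix $\alpha$. If $f=h-uh$ with $h\in L^\infty$ and $u\in U_\alpha$, then
$$\|a\eta a^{-1}f\|_\infty\le\|\eta-\eta\,(a^{-1}ua)\|_{L^1(H)}\,\|h\|_\infty\longrightarrow0\quad\text{as }\alpha(a)\to+\infty .$$
A function in the dual of $L^p$ that annihilates all such $f$ is $U_\alpha$-invariant. By (M), applied to its truncations, it is $H$-invariant. So these $f$ span a dense subspace of $\ker E_H$.

Since $M_\eta$ is bounded, it follows that for every $f\in\ker E_H$,
$$\Big\|\sup_{\alpha(a)\ge R}|a\eta a^{-1}f|\Big\|_p\to0\quad\text{as }R\to\infty .$$
Finally, only finitely many $a\in A$ satisfy $\alpha(a)<R$ for every root $\alpha$. ∎

### 2.3. The wavefront lemma

The next lemma is a form of the wavefront lemma of Eskin and McMullen [EM].

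**Lemma 4.** *For every $n\ge1$ and every identity neighbourhood $O\subset H$, there is an identity neighbourhood $V$ such that $(bV)^{n-1}b\subset Ob^nO$ for all $b\in A^+$.*

*Proof.* Let $a,b\in A^+$. Using (S2), write $v$ near $e$ as $u^-zu^+$, with all coordinates near $e$. Then
$$avb=(au^-a^{-1})z\cdot ab\cdot(b^{-1}u^+b).$$
By (S3), the two conjugates tend to $e$ as $v\to e$, uniformly in $a,b\in A^+$. So for every $O$ there is $V$ with $aVb\subset OabO$ for all $a,b\in A^+$.

Now use induction on $n$. If $(bV)^{n-1}b\subset O'b^nO'$, then
$$(bV)^nb\subset O'\,b^n(O'V)\,b.$$
When $O'$ and $V$ are small enough, the right side lies in $Ob^{n+1}O$ by the first paragraph. ∎

### 2.4. The Weyl group identity

Let $n=|W|$. For a bump $\eta$ and $b\in A^+$, define the probability measure
$$P_b=b\,\eta\,b\,\eta\cdots\eta\,b\qquad(n\text{ copies of }b).$$
By Lemma 4, for any given $O$ we can choose $\eta$ so that $P_b$ is concentrated on $Ob^nO$ for every $b\in A^+$.

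Choose representatives $w_1,\dots,w_n\in H$ of the elements of $W$, with $w_n=e$. Put
$$a_0=e,\qquad a_j=\prod_{i\le j}w_ibw_i^{-1}\in A,\qquad \eta_j=w_j\eta w_{j+1}^{-1}.$$
The element $a_n$ is fixed by $W$, so $a_n=e$ by (S4). Consequently $a_{n-1}=b^{-1}$.

Write the $j$-th copy of $b$ in $P_b$ as $w_j^{-1}a_{j-1}^{-1}a_jw_j$. The product becomes
$$\boxed{\,P_b=w_1^{-1}\,(a_1\eta_1a_1^{-1})\,(a_2\eta_2a_2^{-1})\cdots(a_{n-1}\eta_{n-1}a_{n-1}^{-1}).\,} \tag{3}$$
In rank one this reads $b\eta b=w^{-1}\cdot b^{-1}(w\eta)b$.

The bumps $\eta_j$ do not depend on $b$, and (3) gives
$$|P_bf|\le w_1^{-1}M_{\eta_1}\cdots M_{\eta_{n-2}}\big(|b^{-1}\eta_{n-1}bf|\big).$$
The operators $M_{\eta_j}$ are monotone on nonnegative functions. Lemma 3 therefore yields
$$\Big\|\sup_{b\in A^+}|P_bf|\Big\|_p\le C\|f\|_p,\qquad\text{and}\qquad \Big\|\sup_{b\in A^+\setminus Q}|P_bf|\Big\|_p\to0\ \text{ if }E_Hf=0, \tag{4}$$
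where the finite set $Q$ exhausts $A^+$.

### 2.5. End of the proof of Theorem 2

The commutative semigroup $A^+$ is finitely generated. So after enlarging $K$ in (S1), every $g\in H$ can be written as
$$g=kb^nk',\qquad k,k'\in K,\quad b\in A^+ .$$

**Part 1.** Fix a compact identity neighbourhood $O$, and choose $\eta$ for it as in §2.4. Choose $\chi\in C_c(H)$ that dominates all the translates $\phi ku^{-1}$ and $u^{-1}k\psi$, for $k\in K$ and $u\in O$.

Then $\phi g\psi\le\chi h\chi$ for every $h\in Ob^nO$. Integrating over $h$ against $P_b$ gives
$$\phi g\psi\le\chi P_b\chi .$$
Part 1 now follows from the first half of (4).

**Part 2.** By part 1 we may assume that $f$ is bounded. Fix $\varepsilon>0$. Translation is continuous in $L^1(H)$, so we can make the following two choices.

- Choose a finite set $K'\subset K$ such that each $k\in K$ has some $k_1\in K'$ with $\|\phi k-\phi k_1\|_1<\varepsilon$ and $\|k\psi-k_1\psi\|_1<\varepsilon$.
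- Choose $O$ such that $\|\phi k_1u-\phi k_1\|_1<\varepsilon$ and $\|uk_1\psi-k_1\psi\|_1<\varepsilon$ for all $u\in O$ and $k_1\in K'$.

Choose $\eta$ for this $O$. Then $\phi g\psi$ is within $4\varepsilon$ in $L^1(H)$ of $\phi k_1P_bk_2\psi$, for some $k_1,k_2\in K'$. Hence
$$|\phi g\psi f|\le4\varepsilon\|f\|_\infty+\sum_{k_1,k_2\in K'}\phi k_1\,|P_b(k_2\psi f)| .$$
We have $E_H(k_2\psi f)=0$, and $b\to\infty$ as $g\to\infty$. By the second half of (4), the limit in part 2 is at most $4\varepsilon\|f\|_\infty$. Since $\varepsilon$ is arbitrary, it is zero. ∎

### 2.6. Products

A *product bump* on $G$ is a bump of the form $\phi_1\otimes\dots\otimes\phi_N$.

**Corollary 5.** *Let $Y$ be an ergodic probability-preserving $G$-space, let $F\in L^p(Y)$, and let $\phi,\psi$ be product bumps. Let $\nu_t$ be compactly supported probability measures on $G$.*

1. $\|\sup_t|\phi\nu_t\psi F|\|_p\le C\|F\|_p$.
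2. *Let $\ell=\min_i\ell_i$, or, if $Y$ is irreducible, let $\ell=\max_i\ell_i$. If $\nu_t\{\ell\le R\}\to0$ for every $R$, then*
$$\lim_{s\to\infty}\Big\|\sup_{t\ge s}|\phi\nu_t\psi F-EF|\Big\|_p=0 .$$

*Proof.* The operator $\phi g\psi$ is the product of the commuting positive operators $\phi_ig_i\psi_i$. Applying Theorem 2(1) $N$ times shows that $F\mapsto\sup_g|\phi g\psi F|$ is bounded on $L^p$. This gives part 1.

If $E_{H_i}F=0$, apply the $i$-th operator first and use Theorem 2(2). This gives
$$\Big\|\sup_{\ell_i(g)>R}|\phi g\psi F|\Big\|_p\to0\quad\text{as }R\to\infty .$$

For part 2 we may assume that $EF=0$. If $Y$ is irreducible, then $E_{H_i}F=0$ for every $i$. In general $E_{H_1}\cdots E_{H_N}=E$, so
$$F=\sum_i(1-E_{H_i})E_{H_1}\cdots E_{H_{i-1}}F,$$
and the $i$-th term is killed by $E_{H_i}$. In both cases $\|\sup_{\ell(g)>R}|\phi g\psi F|\|_p\to0$.

Finally,
$$|\phi\nu_t\psi F|\le\sup_{\ell(g)>R}|\phi g\psi F|+\nu_t\{\ell\le R\}\,\sup_g|\phi g\psi F| .$$
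Take the supremum over $t\ge s$, let $s\to\infty$, and then let $R\to\infty$. ∎

## 3. Proof of Theorem 1(a) and (b)

### 3.1. From $Y$ to $X$

This subsection is an operator form of the smoothing argument of [DRS, EM] and the induction argument of [GN]. Let $\phi$ be a symmetric product bump with $\phi(e)>0$. We define positive operators $J:L^p(X)\to L^p(Y)$ and $J^*:L^p(Y)\to L^p(X)$.

If $L=G$, put $J=J^*=\phi$.

If $L=\Gamma$, write points of $Y$ as $[g,x]=[g\gamma,\gamma^{-1}x]$. Take the support of $\phi$ small enough to inject into $G/\Gamma$, and put
$$Jf[g,x]=\sum_{\gamma\in\Gamma}\phi(g\gamma)f(\gamma^{-1}x),\qquad J^*F(x)=\int_G\phi(g)F[g,x]\,dm(g).$$
Unfolding shows that $J^*$ is the adjoint of $J$ and that $\|Jf\|_q=\|\phi\|_q\|f\|_q$ for every $q$.

In both cases the operators are bounded, $EJ=E$, and $J^*1=1$. For a bounded, compactly supported function $\xi$ on $G$,
$$J^*\xi Jf(x)=\int_L(\phi*\xi*\phi)(\gamma)\,f(\gamma^{-1}x)\,dm_L(\gamma). \tag{5}$$
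For $L=G$ this is the definition. For $L=\Gamma$, the coefficient of $f(\gamma^{-1}x)$ on the left is
$$\iint\phi(h)\,\xi(g)\,\phi(g^{-1}h\gamma)\,dm(g)\,dm(h).$$
This equals $(\phi*\xi*\phi)(\gamma)$ because $\phi$ is symmetric.

For a probability measure $\nu$ on $G$, put
$$T(\nu)=J^*\,\phi\nu\phi\,J .$$
Suppose that (1) holds and that $\psi=\phi*\phi$ is supported in $O$. Then at every point of $G$,
$$\psi*1_{B_t^-}*\psi\ \le\ 1_{G_t}\ \le\ \psi*1_{B_t^+}*\psi .$$
Let $\beta_t^\pm$ be the uniform probability measure on $B_t^\pm$. By (5), for $f\ge0$,
$$m(B_t^-)\,T(\beta_t^-)f\ \le\ S_tf\ \le\ m(B_t^+)\,T(\beta_t^+)f . \tag{6}$$
If also $m(B_t^+)\le(1+\varepsilon)m(B_t^-)$ with $\varepsilon\le1$, it follows that
$$\Big|\frac{S_tf}{m(G_t)}-Ef\Big|\le\varepsilon\,Ef+2\max_\pm|T(\beta_t^\pm)f-Ef| . \tag{7}$$

By linearity it suffices to prove Theorem 1 for $f\ge0$, which we now assume.

### 3.2. Proof of (a)

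Fix $\phi$. By coarse admissibility, (6) holds with $B_t^\pm=G_{t\pm c}$ for some $c$. Together with Corollary 5(1), this gives
$$\Big\|\sup_{t\ge t_0}\frac{S_tf}{m(G_t)}\Big\|_p\le C\|f\|_p .$$
It remains to show that $m(G_t)\le C\,|\Gamma\cap G_t|$ for large $t$ when $L=\Gamma$.

Choose a compact $Q\subset G$ whose image in $G/\Gamma$ has measure at least $3/4$. For every $g$, the images of $Q$ and $gQ$ meet in measure at least $1/2$. Hence
$$\sum_{\gamma\in\Gamma}m(gQ\cap Q\gamma)\ge\tfrac12 .$$
Choose $c$ with $Q^{-1}G_{t-c}Q\subset G_t$. For $g\in G_{t-c}$, only elements $\gamma\in G_t$ contribute to the sum. Also $\int_Gm(gQ\cap Q\gamma)\,dm(g)=m(Q)^2$. Integrating over $G_{t-c}$ therefore gives
$$m(Q)^2\,|\Gamma\cap G_t|\ge\tfrac12\,m(G_{t-c})\ge C^{-1}m(G_t).\qquad∎$$

### 3.3. Proof of (b)

Fix $\varepsilon\in(0,1)$, and choose $O$, $B_t^\pm$ and $\phi$ so that (7) holds. The measures $\beta_t^\pm$ satisfy the hypothesis of Corollary 5(2):

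- In the irreducible case, $m(B_t^\pm)\to\infty$, while the set $\{\max_i\ell_i\le R\}$ is compact.
- In the balanced case we choose $B_t^\pm$ as in (2). These are shifts of the family $G_t$, so they are balanced.

Apply Corollary 5(2) to $F=Jf$, and then apply the positive operator $J^*$. We get
$$\lim_{s\to\infty}\Big\|\sup_{t\ge s}|T(\beta_t^\pm)f-Ef|\Big\|_p=0 .$$
By (7),
$$\limsup_{s\to\infty}\Big\|\sup_{t\ge s}\Big|\frac{S_tf}{m(G_t)}-Ef\Big|\Big\|_p\le\varepsilon\,Ef .$$
Since $\varepsilon$ is arbitrary, the limit is zero.

Taking $f=1$ gives $m_L(L\cap G_t)/m(G_t)\to1$. We may therefore replace $S_t/m(G_t)$ by $\lambda_t$. Norm convergence in $L^1$ follows by density, because each $\lambda_t$ is a contraction. ∎

## 4. Proof of Theorem 1(c)

For small $\varepsilon$, choose $\phi_\varepsilon$ as in §3.1 with $\phi_\varepsilon*\phi_\varepsilon$ supported in $\mathcal O_\varepsilon$. Take its non-Archimedean components to be the normalized indicator functions of fixed small compact open subgroups. Take its Archimedean components to be the usual smooth bumps at scale $\varepsilon$, whose derivatives of order $k$ have $L^1$ norm $O(\varepsilon^{-k})$. Then $\|\phi_\varepsilon\|_2^2\le C\varepsilon^{-d}$.

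Put $\ell=\max_i\ell_i$ in the case of a strong spectral gap, and $\ell=\min_i\ell_i$ in the well balanced case. In both cases there is $c>0$ with
$$\beta_t\{\ell\le ct\}\le Ce^{-ct}. \tag{8}$$
In the second case this is the definition. In the first it holds because $m(G_t)$ grows at least exponentially, while word balls grow at most exponentially.

### Step 1: $\theta>0$

We claim that for some $\tau>0$ and some $k$,
$$\|\phi_\varepsilon g\phi_\varepsilon\|_{L^2_0(Y)}\le C\varepsilon^{-2k}e^{-\tau\ell(g)}. \tag{9}$$

Consider a $G$-invariant subspace on which $H_i$ has no almost invariant vectors. There (D) gives this bound with $\ell_i$ in place of $\ell$, since the other factors of $\phi_\varepsilon g\phi_\varepsilon$ are contractions. This proves (9) under a strong spectral gap.

Under a spectral gap, it suffices to split $L^2_0(Y)$ into $N$ such subspaces, one for each $i$. Let $T_i$ be the square of the operator given by a symmetric bump on $H_i$ that is positive on a generating neighbourhood. The $T_i$ are commuting, nonnegative self-adjoint contractions. The spectral gap gives $\|T_1\cdots T_N\|<r^N$ for some $r<1$. So the spectral projections $\Pi_i=1_{(r,1]}(T_i)$ satisfy $\Pi_1\cdots\Pi_N=0$.

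Let $Z_i$ be the projection onto the closed $H_i$-invariant subspace generated by the range of $\Pi_i$. It lies in the von Neumann algebra generated by $H_i$, and it commutes with $G$. An operator that commutes with $H_i$ and vanishes on the range of $\Pi_i$ also vanishes on the range of $Z_i$. We can therefore replace the $\Pi_i$ by the $Z_i$ one at a time, and obtain $Z_1\cdots Z_N=0$. Thus
$$1=\sum_i(1-Z_i)Z_1\cdots Z_{i-1}$$
is a decomposition into orthogonal $G$-invariant projections. On the range of the $i$-th one, $\|T_i\|\le r$, so $H_i$ has no almost invariant vectors there. This proves (9).

With $B_t^\pm$ as in (2), both $1_{G_t}$ and $\phi_\varepsilon*1_{G_t}*\phi_\varepsilon$ lie between $1_{B_t^-}$ and $1_{B_t^+}$. Hence
$$\|\beta_t-\phi_\varepsilon\beta_t\phi_\varepsilon\|_{L^1(G)}\le C\varepsilon^{\sigma^2}.$$
By (8) and (9),
$$\|\beta_t\|_{L^2_0(Y)}\le C\big(\varepsilon^{\sigma^2}+e^{-ct}+\varepsilon^{-2k}e^{-c\tau t}\big).$$
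Taking $\varepsilon=e^{-c\tau t/(\sigma^2+2k)}$ gives
$$\theta\ge\min\Big(c,\ \frac{c\tau\sigma^2}{\sigma^2+2k}\Big)>0 .$$

### Step 2: the count and the mean theorem

Write $\delta=\sigma^2\theta'/(\sigma^2+d)$ with $\theta'<\theta$. Use §3.1 with $\phi=\phi_\varepsilon$ and the sets (2). We have
$$T(\nu)-E=J^*\phi\,(\nu-E)\,\phi J,\qquad \|J\|_{2\to2}^2\le C\varepsilon^{-d}.$$
So (7), with $C\varepsilon^{\sigma^2}$ in place of $\varepsilon$, gives
$$\Big\|\frac{S_t}{m(G_t)}-E\Big\|_{2\to2}\le C\big(\varepsilon^{\sigma^2}+\varepsilon^{-d}e^{-\theta't}\big).$$
For $\varepsilon=e^{-\theta't/(\sigma^2+d)}$ the right side is $O(e^{-\delta t})$.

Applying this to the function $1$ gives the counting estimate. It follows that $\|\lambda_t-E\|_{2\to2}\le Ce^{-\delta t}$. The operator $\lambda_t-E$ has norm at most $2$ on $L^1$ and on $L^\infty$. The Riesz–Thorin theorem now gives $\|\lambda_t-E\|_{p\to p}\le Ce^{-\delta_pt}$.

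### Step 3: the exponential maximal inequality

For sequences, sum the last estimate with weights $e^{\zeta t}$.

For a real parameter, divide $[n,n+1]$ into $q$ equal parts, with endpoints $t_0',\dots,t_q'$. By the counting estimate and Hölder admissibility,
$$\frac{m_L(L\cap G_{t'_{j+1}})}{m_L(L\cap G_{t'_j})}\le\rho:=1+C(q^{-\sigma}+e^{-\delta n}).$$
Since $f\ge0$ and the sets increase, for $t\in[t_j',t_{j+1}']$ we have
$$\rho^{-1}\lambda_{t'_j}f\le\lambda_tf\le\rho\,\lambda_{t'_{j+1}}f .$$
Bounding the maximum over $j$ by the $\ell^p$ sum, and using $\delta_p\le\delta$, we obtain
$$\Big\|\sup_{n\le t\le n+1}|\lambda_tf-Ef|\Big\|_p\le C\big(q^{1/p}e^{-\delta_pn}+q^{-\sigma}\big)\|f\|_p .$$
Take $q=\lceil e^{p\delta_pn/(1+\sigma p)}\rceil$. The right side becomes $Ce^{-\sigma p\delta_pn/(1+\sigma p)}\|f\|_p$. Multiply by $e^{\zeta(n+1)}$ and sum over $n$.

This completes the proof of Theorem 1. ∎

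## 5. Two side cases for actions of $G$

This section is not needed for lattices. It covers the remaining generality of [GN, Theorems 4.2 and 4.3], where $L=G$.

### 5.1. The mean theorem under coarse admissibility

Suppose that $G_t$ is only coarsely admissible, and that $X$ is irreducible or $G_t$ is balanced. Then $\beta_t\le C\,\phi\beta_{t+c}\phi$ for a fixed symmetric product bump $\phi$.

We pass to the tensor square, as in [N1]. For $f\in L^2_0(X)$ and $\|h\|_2=1$,
$$|\langle\beta_tf,h\rangle|^2\le C\int|\langle gf,h\rangle|^2\,d(\phi\beta_{t+c}\phi)(g)\le C\,\|\phi\beta_{t+c}\phi\,(f\otimes\bar f)\|_{L^2(X\times X)} .$$
Simple groups have no nontrivial finite-dimensional unitary representations. So $X\times X$ is ergodic, and it is irreducible if $X$ is. By Corollary 5 the right side tends to zero. Thus $\|\beta_tf\|_2\to0$, and the mean theorem in $L^p$, $1\le p<\infty$, follows by approximation with bounded functions.

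### 5.2. $S$-algebraic groups with $G\ne G^+$

Here [GN] assumes that $[G:G^+]<\infty$ and that the action is totally weak mixing. The latter means that normal subgroups have no nontrivial finite-dimensional subrepresentations in $L^2(X)$. So ergodicity of $G$, or of one of its simple factors, passes to the finite-index normal subgroup $G^+$, or to the image of $H_i$.

The spectral gap passes to these subgroups as well, by the following lemma (compare [AE] for discrete groups).

**Lemma 6.** *Suppose that $G$ has a spectral gap on $L^2_0(X)$, and that an open normal subgroup $G'$ of finite index $k$ acts ergodically. Then $G'$ has a spectral gap on $L^2_0(X)$.*

*Proof.* Let $h_n$ be almost $G'$-invariant, with $\|h_n\|_2\to1$. Summing over coset representatives $s$, including $e$, the functions $(\sum_s|sh_n|^2)^{1/2}$ are almost $G$-invariant. So they tend in $L^2$ to the constant $\sqrt k$. Hence $|h_n|\le\sqrt k+o(1)$, where $o(1)$ tends to zero in $L^2$.

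Suppose that $G'$ has almost invariant unit vectors in $L^2_0(X)$. We may take them real. They tend weakly to zero, by ergodicity. So for any $r$ we can extract $r$ almost invariant sequences $f_n^1,\dots,f_n^r$ that are asymptotically orthonormal.

Apply the first paragraph to $\sum_jz_jf_n^j$, for each $z$ in a finite $\frac12$-net of the unit sphere of $\mathbb R^r$. This gives
$$\Big(\sum_j|f_n^j|^2\Big)^{1/2}\le2\sqrt k+o(1).$$
Taking $L^2$ norms gives $r\le4k$, which is false for large $r$. ∎

The proofs for $L=G$ used the product structure only through Corollary 5 and (9). Write $g=g's$, with $g'\in G^+$ and $s$ in a finite set of coset representatives. Define $\ell_i(g)$ using a lift of $g'$. Then
$$\phi g\psi=\big(\phi\,g'\,(s\psi s^{-1})\big)\,s,$$
and $s\psi s^{-1}$ is a product bump of the same kind as $\psi$. So the estimates for $\phi g\psi$ in the proof of Corollary 5, and the estimate (9), extend from $G^+$ to $G$. The rest of §§3, 4 and 5.1 applies unchanged.
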